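# Infinite Order Morphology Transition in a Mean Field Theory of Diffusion Limited Growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of the convex to concave morphology transition in the lattice mean field theory of Tu and Levine, in the limit of low undercooling and for small diffusion constant. We prove that there is a sharp critical point at which steady corners change from right-angled to acute, with no coexistence of the two. Beyond it we construct finite clusters with a concave asymptotic shape. The transition is of infinite order: the concavity and the excess tip velocity both vanish as $\exp(-A/\sqrt{h-h_*})$, where $h$ is inversely proportional to the driving force. An apparent kink in the velocity occurs inside the concave phase.

## I. Introduction

A solid that feeds on a diffusing field grows fastest where it protrudes. This instability produces fingers, dendrites and densely branched patterns in many systems [1], and a basic question is how one of these forms gives way to another.

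The question has been studied both with continuum interface equations [1] and with lattice models descended from diffusion limited aggregation [2]. Lattice models with a finite density of walkers show a transition from a convex envelope to a concave, dendritic one [3,4]. Shochet et al. reported a discontinuity in the slope of the velocity at this transition, as well as coexistence of the two morphologies [4,5].

Mean field theories give a different picture. Tu, Levine and Ridgway found a transition with no velocity singularity [6], and later related concavity to an instability of planar fronts [8]. Tu and Levine [7] introduced a theory containing both solidification and melting. They concluded that its transition is continuous and free of hysteresis, and left the disagreement over the velocity unexplained. These conclusions are numerical. We know of no proof that the transition is sharp, and no determination of its critical behavior.

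Related ideas come from the study of faceted crystals. The corners of a facet see the highest supersaturation and can emit steps, which makes the facet concave [9]. Libbrecht has simulated the change from steps emitted at the center to steps emitted at the edges [10]. Threshold automata for snow crystals also produce both plates and dendrites [11].

In this paper we solve the transition problem for a limiting form of the equations of Ref. [7]. The critical point turns out to be the place where two real decay exponents merge and become complex. This criterion is familiar from front selection [12], as is the essential singularity that accompanies such mergers in the Kosterlitz–Thouless transition [13]. What is new here is that it governs the morphology transition, and that this can be proved. Section II derives the limiting equations, Section III states and proves the results, and Section IV discusses their scope.

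## II. Mean Field Equations

On the square lattice, scheme (A) of Ref. [7] for the solid density $\rho$ and the walker density $u$ is

$$\dot\rho_i=(1-\rho_i)u_if_i-\rho_i(1-f_i),\qquad \dot u_i=D\nabla^2u_i-\dot\rho_i,\qquad f_i=\frac1{1+\exp(2B\cot\pi\bar\rho_i-\mu_s)}.\tag{1}$$

Here $\bar\rho_i$ is the average over the four neighbors $j\sim i$, $B$ is the bond energy, $\mu_s$ is the chemical potential, and $u=\Delta$ far from the solid.

We measure both densities in units of $\Delta$ and let $\Delta\to0$, keeping $B$ and $h=8B/(\pi\mu_s\Delta)$ fixed. With $S_i=\sum_{j\sim i}\rho_j$, the exponent in $f_i$ is $\mu_s(h/S_i-1)+O(\Delta)$. The rates therefore tend to those of

$$\dot\rho_i=\chi_iu_i-(1-\chi_i)\rho_i,\qquad \dot u_i=D\nabla^2u_i-\dot\rho_i,\qquad \chi_i=\Theta(S_i-h).\tag{2}$$

These are the equations we study. Lowering $\mu_s$, which produced dendrites in Ref. [7], raises $h$.

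We seek solutions in which site $i$ is empty until a time $T_i$ and active ($\chi_i=1$) afterwards. We call $t-T_i$ its age. Given the times $T$, the fields obey linear equations with $u=1$ and $\rho=0$ in the remote past. (They are defined by activating only a finite box and taking its size to infinity.) Since $u>0$, the density of an active site increases strictly. The fields thus solve (2) exactly when

$$\sum_{j\sim i}\rho_j(T_i)=h\quad\text{for every }i.\tag{3}$$

Throughout, we fix any $\Lambda>1$, take $D$ small depending only on $\Lambda$, and consider the window

$$\Lambda^{-1}\le\frac{1-h}{\sqrt{8D}}\le\Lambda.\tag{4}$$

The symbols $O$ and $o$ refer to $D\to0$, uniformly in $h$ and in position. We write $a_\pm=\max(\pm a,0)$, $\ell=-\ln(1-h)$ and $\epsilon=D^{9/10}$. Neighboring activation times will always differ by at most $2\ell$.

Our main tool is an expansion of the density at age $a\in[0,2\ell]$:

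$$\rho_i=1-e^{-a}+\sum_{m\ge1}F_m.\tag{5}$$

The term $F_m$ depends only on $a$ and on the differences $T_j-T_i$ within lattice distance $m$. Both $F_m/a$ and the first derivatives of $F_m$ are Lipschitz. These functions, $F_m$ itself, and their Lipschitz constants are all bounded by $(CD\ell^2)^m$. This bound is $O(\epsilon^m)$ even after multiplication by any fixed power of $m\ell$.

To prove this, expand $1-u=\sum_m v^{(m)}$ in powers of $D$. Then $v_i^{(0)}=1-e^{-(t-T_i)_+}$ and

$$v_i^{(m)}(t)=D\int_{-\infty}^te^{(s-T_i)_+-(t-T_i)_+}\,\nabla^2v_i^{(m-1)}(s)\,ds,\qquad F_m=-\int_{T_i}^tv_i^{(m)}(s)\,ds .$$

So $F_m$ is a sum over walks, of total weight $(8D)^m$, of integrals over $m+1$ ordered times. These times lie in an interval of length $2\ell(m+1)$, so the volume is at most $(2e\ell)^{m+1}$. The integrands are Lipschitz and lie in $[0,1]$.

A derivative either sets one time equal to an endpoint or inserts the condition that some $T_j$ lies between consecutive times. The result is again an integral of a bounded Lipschitz function, over a polytope whose faces move linearly with the parameters. It is therefore Lipschitz, with the stated bound. Finally, $F_m/a$ is an average of the Lipschitz function $-v^{(m)}$.

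We also need the first term explicitly. With $\varphi(s)=s_+-1+e^{-s_+}$,

$$F_1=D\sum_{j\sim i}\int_0^ae^{s-a}\,[\varphi(s)-\varphi(s+T_i-T_j)]\,ds .$$

If $t-\max(T_i,T_j)=\ell+O(1)$, direct integration gives

$$\partial F_1/\partial T_j=D+O(D^{1.4}),\tag{6}$$

and the derivatives of the error obey the same bound. In words, a late neighbor leaves more walkers for site $i$.

## III. Results

We begin in one dimension, with a flat facet $T=\tau x$. When a site is activated, its only occupied neighbor is the *backing site* behind it, of age $\tau$. By (5), that site has density $P(\tau)=1-e^{-\tau}+O(\epsilon)$, with $P'=e^{-\tau}+O(\epsilon)$. Hence $P(\tau)=h$ has a single root $\tau_f$ within distance 2 of $\ell$. We put

$$p=e^{-\tau_f}=1-h+O(\epsilon).$$

The facet shows no transition in the window (4).

In two dimensions we consider a corner moving along the diagonal, which is the direction of the dendrites of Ref. [7]:

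$$T(x,y)=\tau\max(x,y)+t_{|x-y|},\qquad d_k=t_k-t_{k+1},\qquad\delta=\tau_f-\tau .$$

A layer (fixed $x\ge y$) fills toward the corner where $d_k>0$, and away from it where $d_k<0$. We call a solution of (3) of this form a *steady corner* if $|\delta|\le1$, $|d_k|\le1$ and $\limsup d_k\le0$. The last condition excludes corners driven by steps arriving from infinity. The tip velocity is $\sqrt2/\tau$, so $\delta$ measures its excess over that of a square corner.

**Theorem.** There are a critical value $h_*$ and functions $r(h)$, $c(h)$, with

$$h_*=1-\sqrt{8D}\,[1+o(1)],\qquad r=\sqrt{2D}\,[1+o(1)],\qquad c=1-[1+o(1)]\frac{h-h_*}{\sqrt{8D}},\tag{7}$$

such that the following hold in the window (4).

1. A steady corner exists for every $h$.
2. If $h\le h_*$, every steady corner has $\delta=0$ and bounded $t_k$. Its opening angle is $\pi/2$.
3. If $h>h_*$, every steady corner has $t_k-\sigma k$ bounded, where $\sigma=[1+o(1)]p\delta>0$. Its opening angle is $\pi/2-2\arctan[\sigma/(\tau+\sigma)]$. With $\cos\omega=c$,
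$$r^{\pi/\omega+1}\le\delta\le r^{\pi/\omega-3}.\tag{8}$$
4. For each steady corner with $h>h_*$, Eq. (2) has a solution starting from finitely many solid sites for which
$$T(x,y)-\tau\max(|x|,|y|)-\sigma\big||x|-|y|\big|$$
is bounded. Its asymptotic shape is a concave four-pointed star, with tips at $(\pm1,\pm1)/\tau$ and reentrant vertices on the axes at distance $1/(\tau+\sigma)$.

Thus $\sigma$ is an order parameter which vanishes identically in the convex phase. As $h\downarrow h_*$ at fixed $D$, Eqs. (7) and (8) give

$$\sigma,\ \delta\sim\exp\left(-\frac A{\sqrt{h-h_*}}\right),\qquad A=\frac\pi2(2D)^{1/4}\ln\frac1{2D}.\tag{9}$$

The precise meaning is that every limit point of $\sqrt{h-h_*}\,\ln(1/\delta)$, and likewise for $\sigma$, equals $[1+o(1)]A$.

The mechanism is simple. To leading order the lags obey $d_k=p\delta+pd_{k-1}-2Dd_{k-2}$ as long as they are positive. For $p^2>8D$ the solution with $\delta=0$ decays monotonically. For $p^2<8D$ it oscillates and reaches zero after about $\pi/\omega$ sites, where its amplitude is about $r^{\pi/\omega}$. A site there is activated ahead of its neighbors and becomes a source of new layers. We now give the proof.

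*The corner equations.* Consider a site $(x,y)$ with $k=x-y\ge1$. Its backing site has age $\tau-d_{k-1}$. Its two neighbors in the layer have ages $d_k$ and $-d_{k-1}$. Equation (3) becomes

$$\gamma_k^+(d_k)_++\gamma_k^-(d_{k-1})_-=g_k,\qquad g_k=p\left(e^{\delta+d_{k-1}}-1\right)+O(\epsilon).\tag{10}$$

Here $g_k$ is $h$ minus the density of the backing site. The factors $\gamma_k^\pm\in[\frac12,2]$ are the ratios $\rho/a$ from (5) for the two neighbors.

A diagonal site has two active neighbors, both of age $d_0$. Its equation is

$$d_0=H:=-\ln\Big(1-\frac h2+\sum_mF_m\Big)=\ln2+O(\sqrt D).$$

For $m<k$, the term $F_m$ of the backing site does not reach across the diagonal. It is the same function of $\tau$ and $d_{k-1-m},\dots,d_{k-2+m}$ as on an infinite facet. The remaining terms total $O(\epsilon^k)$.

Linearizing about the flat facet replaces $\gamma_k^\pm$ by a constant $\gamma=1+O(\epsilon)$, and $g_k$ by $P'(\tau_f)\delta+\sum_mb_md_{k-m}$. By (5) and (6),

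$$b_1=p+O(\epsilon),\quad b_2=-2D+O(D^{1.4}),\quad b_m=O(\epsilon^{m-1})\ \ (m\ge3),\quad b_m=O(\epsilon^{2-m})\ \ (m\le0).\tag{11}$$

For $b_2$, note that $d_{k-2}$ delays two neighbors of the backing site. All these error terms have Lipschitz constants in $\tau_f$ of the same size.

*The critical point.* Define $(Ld)_k=\gamma d_k-\sum_mb_md_{k-m}$, with symbol $L(\xi)=\gamma-\sum_mb_m\xi^m$. Put $w=\sqrt{2D}\,\xi$ and $c_0=p/\sqrt{8D}$, and fix a large constant $R$. On the annulus $|\xi|\ge1$, $|w|\le R$, Eq. (11) gives

$$L=1-2c_0w+w^2+o(1).$$

By Rouché's theorem $L$ has exactly two zeros there, which are real or complex conjugate. Hence

$$L(\xi)=(1-2cr\xi+r^2\xi^2)\,Q(\xi),\qquad Q=1+o(1).$$

This defines $r$ and $c=c_0+o(1)$.

The sum and product of the zeros are given by contour integrals of powers of $w$ times $L'/L$. It follows that $c-c_0$ has Lipschitz constant $o(1)$ in $\tau_f$. Also $dc_0/d\tau_f=-c_0$ and $dh/d\tau_f=[1+o(1)]p$. All difference quotients of $c(h)$ therefore equal $-[1+o(1)]/\sqrt{8D}$. We define $h_*$ as the unique root of $c=1$, and (7) follows.

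*A priori bounds.* Set $d_k=0$ for $k<0$. For any steady corner, (10) gives $g_k\ge0$ and $|d_k|\le2g_k+2g_{k+1}$ for $k\ge1$. The mean value theorem, with (5) and (6), gives

$$g_k\le C\Big(p|\delta|+p|d_{k-1}|+D|d_{k-2}|+\sum_{m\ge3}\epsilon^{m-1}|d_{k-m}|+\sum_{m\ge0}\epsilon^{m+2}|d_{k+m}|+\epsilon^k\Big).$$

Iterating from $|d_k|\le1$, we obtain, for a large constant $M$,

$$|d_k|\le(Mr)^k+Mp|\delta|.\tag{12}$$

For large $k$ it follows that $g_k$ approaches $p(e^\delta-1)$ to within $O(\epsilon|\delta|)$. Since $g_k\ge0$, we have $\delta\ge0$.

If $\delta>D^{1/4}$, then (10) and (12) give $g_k\ge p\delta/2$ for all $k$. Starting from $d_0>0$, induction gives $d_k\ge p\delta/4$, contradicting $\limsup d_k\le0$. So $0\le\delta\le D^{1/4}$.

*Reduction to a linear tail.* Write $\nu_k=(d_k)_-$ and $\nu=\sup_k\nu_k$. The full nonlinear problem is equivalent to

$$(Ld)_k=\big[P'(\tau_f)\delta-\gamma(\nu_k+\nu_{k-1})\big]\mathbf 1_{k\ge1}+N_k,\qquad k\in\mathbb Z.\tag{13}$$

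For $k\ge1$, $N_k$ is the error made in linearizing $g_k$ and replacing $\gamma_k^\pm$ by $\gamma$. For $k\le0$, we set $N_k=\gamma H\mathbf 1_{k=0}-\sum_mb_md_{k-m}$.

We claim that $N=N'+N''$, where $N''_k=o(1)(p\delta+\nu)$ and

$$N'_0=\ln2+O(r),\qquad N'_1=p(1-\ln2)+o(r),\qquad N'_2=O(D^{1.4}),$$

$$N'_k=O(k\epsilon^{k-1})\ \ (k\ge3),\qquad N'_k=O(\epsilon^{2-k})\ \ (k<0).$$

For $k\le1$ this follows from (10) and (11), with $N''_k=0$.

For $k\ge2$, Eq. (12) bounds the Taylor remainder of $F_m$, $m<k$, by $C\epsilon^m[\delta^2+(Mr)^{2(k-1-m)}]$. Since $(Mr)^2\ll\epsilon$, these remainders sum to $O(k\epsilon^{k-1})+o(p\delta)$. When $k=2$, Eq. (6) reduces the part due to $d_0$ to $O(D^{1.4})$. The remainder of $1-e^{-a}$ is at most $Cp(\delta^2+d_{k-1}^2)$. The Lipschitz bounds on $\rho/a$ give $(\gamma_k^+-\gamma)(d_k)_+=O(k\epsilon^k)+o(p\delta)$ and $(\gamma_k^--\gamma)\nu_{k-1}=o(\nu)$. This proves the claim.

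For $k\ge2$ we define $N'_k$ by truncating $N_k$ at the stated bound, so that it depends continuously on $(\delta,d)$. These estimates use only (12), $0\le\delta\le D^{1/4}$ and $|d_0-\ln2|\le D^{1/4}$.

On bounded sequences $L^{-1}=1+O(r)$. With $z=L^{-1}N'$, Eq. (13) therefore gives

$$(d_k)_++\nu_{k-1}=z_k+p\delta+o(1)(p\delta+\nu),\qquad k\ge1.\tag{14}$$

To find $z$, divide the generating function of $N'$ by $Q$, and then by the quadratic factor:

$$\frac{\sum_kN'_k\xi^k}{Q(\xi)}=\alpha+\alpha'r\xi+(1-2cr\xi+r^2\xi^2)J(\xi).$$

The bounds on $N'$ and Cauchy's formula give $\alpha=\ln2+o(1)$, $\alpha'=2c(1-\ln2)+o(1)$ and $J=o(1)$ on the annulus. In terms of the Chebyshev polynomials of the second kind,

$$z_k=r^k\big[\alpha U_k(c)+\alpha'U_{k-1}(c)+o(2^{-k})\big],\qquad k\ge0.\tag{15}$$

If $c\ge1$, then every $z_k$ is positive and $z_{k+1}=O(r)z_k$.

If $c=\cos\omega<1$, write $\alpha e^{i\omega}+\alpha'=|\alpha e^{i\omega}+\alpha'|e^{i\beta\omega}$ with $0<\beta<1$. The main part of the bracket in (15) is then a positive number of order one times $\sin[(k+\beta)\omega]/\sin\omega$. Let $n\ge1$ be the integer nearest to $\pi/\omega-\beta$. The ratio of sines is at least $\frac12$ for $1\le k<n$, at most $-\frac12$ for $k=n+1$, and changes by $O(1)$ per step. Putting $\zeta=\max_{k\ge1}(-z_k)$, we conclude that

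$$z_k>0\ \text{ and }\ \sup_{j>k}|z_j|=O(r)z_k\qquad(1\le k<n),$$

$$z_{n+1}<0,\qquad C^{-1}r^{n+1}\le\zeta\le Cr^n,\qquad\sup_{k\ge n+2}|z_k|=O(r)\zeta.\tag{16}$$

*Proof of parts 2 and 3.* Suppose first that all $d_k$ are positive. Then $\nu=0$, and letting $k\to\infty$ in (14) forces $\delta=0$. So $d=z$, which by (16) requires $c\ge1$. The $d_k$ are summable, and $t_k$ is bounded.

Otherwise, let $K$ be the first index with $d_K\le0$, and put $Z=\sup_{k>K}(z_k)_+$. Equation (14) for $k>K$ gives $\nu\le2(p\delta+Z)$. At $k=K$ its left side vanishes, so

$$z_K+[1+o(1)]p\delta=o(Z).\tag{17}$$

If $c\ge1$, or if $K<n$, then $z_K>0$ and $Z=O(r)z_K$. This contradicts (17), and part 2 is proved.

For $c<1$ we are left with $K\ge n$, and hence $Z=o(\zeta)$. Equation (17) gives $p\delta\le[1+o(1)]\zeta$. The left side of (14) is nonnegative at the index where $z_k=-\zeta$, which gives the reverse inequality. Therefore

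$$p\delta=[1+o(1)]\,\zeta.\tag{18}$$

Together with (16) and $\pi/\omega-\frac32<n<\pi/\omega+\frac12$, this proves (8).

For $k\ge n+2$ the right side of (14) is now $[1+o(1)]p\delta$. A positive $d_k$ with $k>n$ would make all later lags positive and of this size, which is excluded. So $d_k>0$ for $k<n$, and $d_k=-[1+o(1)]p\delta$ for $k>n$.

Finally, let $s_k=|d_k-d_{k+1}|$. Subtracting consecutive equations (10) gives, for $k\ge n+2$,

$$s_{k-1}\le C\sum_{m\ge1}\epsilon^m\max_{|j-k|\le m+2}s_j+C\epsilon^{k-1}.$$

Iteration shows that $2^ks_k$ is bounded. Thus $d_k$ converges exponentially to a limit $-\sigma$, which completes part 3.

*Proof of part 1.* We use the Schauder–Tychonoff theorem: a continuous map of a nonempty compact convex subset of a locally convex space into itself has a fixed point. Sequences carry the product topology.

For $c\ge1$, take $\delta=0$, $|d_0-\ln2|\le D^{1/4}$ and $0\le d_k\le(Mr)^k$ for $k\ge1$. On this set $N''=0$. By (15) and $z_0=\ln2+O(r)$, the map $d\mapsto z$ preserves it when $M$ is large.

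For $c<1$, take the set

$$r^{\pi/\omega+1}\le\delta\le D^{1/4},\qquad|d_0-\ln2|\le D^{1/4},\qquad-2p\delta\le d_k\le(Mr)^k+2p\delta\quad(k\ge1).$$

Let $\hat d$ be $L^{-1}$ applied to the right side of (13). As in (14),

$$\hat d_k+\nu_k+\nu_{k-1}=z_k+(1+\kappa_k)p\delta\qquad(k\ge1),$$

where $\kappa_k=o(1)$ is continuous in $(\delta,d)$. Define

$$\delta'=\max_{k\ge1}\frac{-z_k}{(1+\kappa_k)p},\qquad G_k=z_k+(1+\kappa_k)p\delta'\ge0.$$

By (16), $G$ vanishes at $n$, at $n+1$, or at both, and nowhere else. Let $K$ be one of its zeros, and put

$$d'_0=\hat d_0,\qquad d'_k=G_k\ \ (1\le k<K),\qquad d'_k=-G_{k+1}\ \ (k\ge K).$$

When there are two zeros, both choices give the same $d'$. The map $(\delta,d)\mapsto(\delta',d')$ is therefore continuous, and by (15) and (16) it preserves the set. At a fixed point $(d_k)_++\nu_{k-1}=G_k$ for all $k\ge1$.

In both cases, a fixed point has $\hat d_k=d_k$ for $k\ge0$. The difference $\hat d-d$ is then supported on $k<0$, where $L(\hat d-d)=0$ by the definition of $N$. Since $L=1+O(r)$, the difference vanishes. So (13) holds, and we have a steady corner.

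*Proof of part 4.* Define $T^0$ in the octant $0\le y\le x$ to equal the steady corner, lowered by $\sigma/2$ on the axis $y=0$. Extend it by the symmetries of the square.

A site on the axis now has two active neighbors in its layer, each of age about $\sigma/2$, in place of one of age about $\sigma$. Since $\sigma=O(r^2)$, Eq. (5) shows that for large $x$ the error in (3) is

$$O(\sigma\epsilon^{\max(y,1)})+O(\epsilon^{x-n-2}).$$

Introduce the weight

$$W(x,y)=2^{-x}(1+10p)^{|x-y-n|}+\delta D^{(y+1)/10}.$$

The error is $o(pW)$ for $x>X$, where $X$ is large (depending on $D$ and $h$).

We look for $T=T^0+\theta$, with $\theta$ symmetric and zero for $\max(|x|,|y|)\le X$. For $0\le y<x$ let $\eta(x,y)=\theta(x-1,y)-\theta(x,y)$. For each bond within a layer, let $q$ be $\theta$ at its later end minus $\theta$ at its earlier end, the order being that of $T^0$. Consider the compact convex set

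$$|\eta|\le W,\qquad|q|\le3pW,\tag{19}$$

where for $q$ the weight is taken at the later end. For large $X$, such a $\theta$ does not change the order of neighbors in a layer. The only possible exception is the bond between $k=n$ and $k=n+1$ when $d_n=0$.

At a site with $k\ge1$, Eq. (3) now reads

$$\sum q=p_k\,\eta+E,\qquad p_k=pe^{\delta+d_{k-1}}\in[p/2,\,2.5p],\tag{20}$$

where the sum runs over the bonds to earlier neighbors in the layer. On the diagonal the equation is $q=E$.

The remainder satisfies $E=o(pW)$. The error of $T^0$ and the corrections to the linearization of $1-e^{-a}$ are of this order. The change in $F_m$ is $O(\epsilon^mD^{-(m+1)/10}W)$, because $W$ varies by at most a factor $D^{-1/10}$ per lattice step.

Evaluate $E$ at a given $\theta$ in the set (19), and solve (20) layer by layer for a new $\theta$, keeping the order of $T^0$. If $d_n=0$, the left sides of (20) at the two sites $k=n,n+1$ are instead $q_+$ and $q_-$. This monotone pair of equations also has a unique solution, continuous in the data. In either case one of these two sites has zero left side, and there $\eta=o(W)$.

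Now move outward from that site. If $y'$ is the earlier neighbor of $y$, then identically

$$\eta(x,y)=\eta(x,y')+q_{\rm old}-q,$$

where $q_{\rm old}$ is the corresponding difference in layer $x-1$. By induction on $x$, $|q_{\rm old}|\le7pW(x,y)$. Substituting (20), in which $\eta$ has a positive coefficient, gives

$$|\eta(x,y)|\le|\eta(x,y')|+8pW(x,y).$$

So $\eta=o(W)$ at both of the sites $k=n,n+1$. At every further step $W(x,y')\le(1-9p)W(x,y)$. (On the side toward the diagonal, the second term of $W$ is negligible for large $X$.) Hence $|\eta|\le W$ throughout the layer, and (20) gives $|q|\le3pW$.

The map thus preserves (19), and it has a fixed point. This $\theta$ is bounded, since $W$ is summable along the line $k=n$ and has bounded sums over layers. Equation (3) now holds outside the central square. Once all sites of that square have reached age $\ell$, they too have $S_i>h$. From that time on the fields solve (2), and at that time only finitely many sites are solid. This completes the proof. ∎

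We can now return to the question of a kink in the velocity. Equation (15) gives $z_1>0$, $z_2=p^2-2D\ln2+o(D)$ and $z_k=O(r^3)$ for $k\ge3$. By (18) and part 2, throughout the window,

$$\delta=\frac{\big[2D\ln2-(1-h)^2\big]_+}{1-h}+o(\sqrt D).\tag{21}$$

At resolution $\sqrt D$, the excess velocity therefore appears to switch on linearly at $1-h=\sqrt{2D\ln2}$. This point lies inside the concave phase, which begins at $1-h\simeq\sqrt{8D}$. At the true transition the excess vanishes faster than any power of $h-h_*$, and the velocity has no slope discontinuity.

## IV. Summary

We have proved that the low undercooling limit of the Tu–Levine equations has a sharp morphology transition when $D$ is small. It occurs at $\mu_s\Delta=8B/(\pi h_*)$. Right-angled and acute steady corners never coexist, and beyond the transition there are finite clusters that remain concave for all time. The numerical conclusion of Ref. [7], that the transition is continuous, is thereby sharpened to the essential singularity (9).

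Equation (21) shows how a single model can have both a smooth transition and an apparent velocity kink. This may bear on the disagreement between Refs. [4,5] and [7], although we have not derived it for the stochastic model.

The results have a limited range. They concern Eq. (2) at small $D$, where the concavity is weak and there are no side branches. At finite $\mu_s$ the threshold is smooth, and the singularity may be modified very close to $h_*$. We have also not shown that an arbitrary seed approaches the steady corners; in particular, for $h\le h_*$ we have constructed only the corner and not a finite square cluster. The double zero of $L(\xi)$ is a condition that can be posed at any $D$, and it would be interesting to learn whether it continues to locate the transition at larger $D$ and in the presence of noise.

## References

[1] D. A. Kessler, J. Koplik and H. Levine, Adv. Phys. **37**, 255 (1988).

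[2] T. A. Witten and L. M. Sander, Phys. Rev. Lett. **47**, 1400 (1981).

[3] Y. Saito and T. Ueta, Phys. Rev. A **40**, 3408 (1989).

[4] O. Shochet, K. Kassner, E. Ben-Jacob, S. G. Lipson and H. Müller-Krumbhaar, Physica A **181**, 136 (1992); **187**, 87 (1992).

[5] O. Shochet and E. Ben-Jacob, Phys. Rev. E **48**, R4168 (1993).

[6] Y. Tu, H. Levine and D. Ridgway, Phys. Rev. Lett. **71**, 3838 (1993).

[7] Y. Tu and H. Levine, Phys. Rev. E **52**, 5134 (1995).

[8] D. Ridgway, H. Levine and Y. Tu, arXiv:patt-sol/9507004.

[9] W. F. Berg, Proc. R. Soc. London A **164**, 79 (1938); A. A. Chernov, J. Cryst. Growth **24/25**, 11 (1974).

[10] K. G. Libbrecht, arXiv:0807.2616; *Snow Crystals*, arXiv:1910.06389.

[11] C. A. Reiter, Chaos Solitons Fractals **23**, 1111 (2005); J. Gravner and D. Griffeath, Physica D **237**, 385 (2008).

[12] E. Brunet and B. Derrida, Phys. Rev. E **56**, 2597 (1997); W. van Saarloos, Phys. Rep. **386**, 29 (2003).

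[13] J. M. Kosterlitz, J. Phys. C **7**, 1046 (1974); D. B. Kaplan, J.-W. Lee, D. T. Son and M. A. Stephanov, Phys. Rev. D **80**, 125005 (2009).
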